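\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\def\Homeo{\operatorname{Homeo}}
\def\Ess{\operatorname{Ess}}
\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Thm}{Theorem}

\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\sloppy
\title[A converse of the splitting theorem]{On a converse of the splitting
theorem for CAT(0) spaces and the join factors of their boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the topology of the boundary of a CAT(0) group detects
product splittings, homology spheres being the only exception.
The main theorem implies that the boundary of a rank one CAT(0) group
either has no non-trivial isotopy or is a homogeneous ANR homology sphere,
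and it has a version for joins with an arbitrary finite-dimensional compactum.
Combining this with the recent rank rigidity results of
Cavallucci, Lytchak and Stadler, we obtain that
if the boundary is homeomorphic to a join and is not a homology sphere,
then the CAT(0) space has a quasi-dense convex subspace which splits isometrically.
We also prove a uniqueness theorem for the join factors of a boundary.
As an application, a product of $\Z^n$ and rank one CAT(0) groups
which are not cohomology spheres at infinity is rigid only if every factor is rigid.
\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Our aim is to recover product decompositions of a CAT(0) space
from the homeomorphism type of its boundary.

T.~Hosaka \cite{Ho} has proved that a geometric action of
$\Gamma_1\times\Gamma_2$ on a CAT(0) space $X$ produces a quasi-dense convex
product in $X$, so that $\partial X$ is a join.
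He deduced that a product of rigid CAT(0) groups is rigid.
Here a CAT(0) group is {\it rigid} if all CAT(0) spaces on which it acts
geometrically have homeomorphic boundaries; not every CAT(0) group is rigid \cite{CK}.
We study the converses of both statements.

If the {\it Tits} boundary is a spherical join, then splitting theorems are
found in \cite[Theorem~II.9.24]{BH} and \cite{CM}.
For the cone topology, results for particular joins of Cantor sets and
two-point sets are found in \cite{R}, \cite{C} and \cite{CS}.
The difficulty is that a topological join decomposition need not be
compatible with the Tits metric or with the group action.
Indeed the boundary of the irreducible space $\mathbb{H}^4$ is $S^1*S^1$.
We show that, in the sense of homology, spheres are the only exception.

A {\it compactum} means a finite-dimensional compact metrizable space.
A compactum is a {\it homology sphere} if, for every field $\F$,
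there is an $n\ge 0$ such that its reduced \v Cech homology and its local homology
at each point are $\F$ in degree $n$ and zero in the other degrees.
An {\it isotopy} of a compactum $Y$ is a continuous path $(h_s)_{s\in[0,1]}$ in
$\Homeo(Y)$ with $h_0=\mathrm{id}$, and the paths $s\mapsto h_s(y)$
are the {\it isotopy paths} of $Y$.

A homeomorphism $g$ of a compactum $Z$ is {\it north-south},
with {\it repelling pole} $p$ and {\it attracting pole} $q\ne p$,
if it fixes $p$ and $q$ and $g^n\to q$ uniformly on compact subsets of $Z\setminus\{p\}$.
Then $g^{-1}$ is north-south with the poles exchanged.
We call $Z\neq\emptyset$ a {\it north-south compactum} if, for any non-empty open sets
$B,B'\subset Z$, some north-south homeomorphism has its repelling pole in $B$
and its attracting pole in $B'$.
The boundaries of non-elementary hyperbolic groups and of non-elementary
rank one CAT(0) groups are examples.

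Section~2 contains some lemmas.
In Section~3 we prove the main theorem, which is purely topological.
Note that each point of $(Z*T)\setminus T$ has a $Z$-coordinate.

\begin{Thm}\label{Thm1}
Let $Z$ be a north-south compactum.
\begin{enumerate}
\item[(1)] Let $T$ be a compactum, possibly empty.
If $Z$ is not a homology sphere, then the $Z$-coordinate is constant along
every isotopy path of $Z*T$ which avoids $T$.
\item[(2)] If $Z$ has a non-trivial isotopy,
then $Z$ is a homogeneous ANR and a homology sphere.
\end{enumerate}
\end{Thm}

No local connectivity is assumed. Part (2) applies, for example, as soon as one
non-empty open subset of $Z$ is a product with $\R$.

In Section~4 we deduce the converse of the splitting theorem.

\begin{Thm}\label{Thm2}
Suppose that an infinite group $\Gamma$ acts geometrically on a CAT(0) space $X$
and that $\partial X$ is not a homology sphere.
\begin{enumerate}
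\item[(1)] The boundary $\partial X$ is homeomorphic to the join of two non-empty
compacta if and only if some closed, convex, $\Gamma$-invariant, quasi-dense
subspace of $X$ is a product of two unbounded spaces.
\item[(2)] The group $\Gamma$ contains a rank one isometry
if and only if $\partial X$ has no non-trivial isotopy.
\end{enumerate}
\end{Thm}

Theorem~\ref{Thm2} uses the rank rigidity results of N.~Cavallucci, A.~Lytchak and
S.~Stadler: the preprint \cite{CLS1} if $X$ has the geodesic extension property,
and in general the preprint \cite{CLS2}, which its authors present as a
proposed adaptation of \cite{CLS1}.
Our other theorems do not depend on these papers.

In the same section we show that the factors are determined as well.
Let us call a CAT(0) space {\it basic} if it is either
\begin{enumerate}
\item[(a)] a space which has a geometric action containing a rank one isometry and
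whose boundary is not a homology sphere, or
\item[(b)] a thick, locally finite, irreducible Euclidean building of dimension
at least $2$.
\end{enumerate}
By \cite{CLS1}, this includes every irreducible CAT(0) space with the geodesic extension
property and a geometric action whose boundary is non-empty and not a homology sphere.

\begin{Thm}\label{Thm3}
Let $X=X_0\times X_1\times\dots\times X_k$ and
$X'=X'_0\times X'_1\times\dots\times X'_l$ be proper CAT(0) spaces,
where each of $\partial X_0$ and $\partial X'_0$ is a sphere or empty
and all other factors are basic.
Let $\Phi:\partial X\to\partial X'$ be any homeomorphism. Then
\begin{enumerate}
\item[(1)] $k=l$ and $\Phi(\partial X_0)=\partial X'_0$, and
\item[(2)] after renumbering,
$\Phi(\partial X_0*\partial X_i)=\partial X'_0*\partial X'_i$ and
$\partial X_i$ is homeomorphic to $\partial X'_i$ for $i=1,\dots,k$.
\end{enumerate}
Moreover, if $\partial X_0$ is empty, then every decomposition of $\partial X$ as a
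topological join comes from a partition of the factors $X_1,\dots,X_k$.
\end{Thm}

This is an analogue, for homeomorphisms at infinity, of the theorem of
M.~Kapovich, B.~Kleiner and B.~Leeb \cite{KKL} on quasi-isometries of products.
A topological precedent is the theorem of \cite{KKT} on homeomorphisms of
the product of two Menger curves.

In Section~5 we obtain a converse of Hosaka's theorem on rigid groups.

\begin{Thm}\label{Thm4}
Let $n\ge0$ and let $\Gamma_1,\dots,\Gamma_k$ be groups.
Suppose that each $\Gamma_i$ acts geometrically, with a rank one isometry, on a CAT(0)
space whose boundary, over some field, does not have the \v Cech cohomology of a sphere.
Then $\Gamma_1\times\dots\times\Gamma_k\times\Z^n$ is rigid
if and only if every $\Gamma_i$ is rigid.
\end{Thm}

The proof of Theorem~\ref{Thm1} has three parts.
The first is a topological substitute for H.~Sussmann's orbit theorem \cite{Su};
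with the north-south dynamics, it shows that a single isotopy forces local transitivity.
In the second we show that the complement of a pole is acyclic.
Rescaling by the group to obtain local connectivity properties is an idea of
M.~Bestvina and G.~Mess \cite{BM}; see also \cite{Be} on the local homology of boundaries.
The third part follows G.~Bredon's idea that a locally constant homology sheaf
has rank one \cite[Chapter~V]{Br}. For spaces already known to be ENRs,
homogeneity along arcs has been used to this end by J.~Bryant \cite{Bry}.

\section{Lemmas on boundaries and isotopies}

In this section we recall the facts on boundaries which we use,
and we prove two lemmas on isotopies.

An isometry of a proper CAT(0) space has {\it rank one}
if it has an axis which bounds no flat half-plane.

\begin{Theorem}[\cite{Ba}, \cite{Ha}, \cite{Sw}]\label{thmNS}
Suppose that a group containing a rank one isometry acts geometrically on a CAT(0)
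space $X$. Then $\partial X$ consists of two points or is a north-south compactum.
\end{Theorem}

Here $\partial X$ is finite-dimensional by \cite{Sw},
rank one isometries are north-south by \cite[Lemma~III.3.3]{Ba},
and their pairs of poles are dense by \cite{Ha}.

We fix a field $\F$ and use \v Cech cohomology with coefficients in $\F$.
For a locally compact space $N$ we put $H_k(N)=H_c^k(N)^*$.
This is \v Cech homology if $N$ is compact, and
$H_*(N)=H_*(Y,Y\setminus N)$ if $N$ is open in a compactum $Y$.
The local homology $\mathcal{H}_y$ is the direct limit of $H_*(N)$
over the open neighborhoods $N$ of $y$.
The largest $d$ such that $H_c^d(N')\ne0$ for some open $N'\subset N$
is denoted by $\dim_\F N$; it is at most the covering dimension.
If $\dim_\F N\le d$, then the usual exact sequences show the following
(cf.\ \cite[Chapter~II]{Br}).
\begin{enumerate}
\item[(D1)] $H_c^d(N)\to H^d_c(C)$ is onto for each closed set $C\subset N$.
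\item[(D2)] For each open cover $\{N_i\}$ of $N$,
the images of the spaces $H_c^d(N_i)$ span $H_c^d(N)$.
\end{enumerate}

\begin{Definition}
For open sets $N_0\subset N$, let $I(N_0,N)$ be the image of
$H_c^*(N_0)\to H_c^*(N)$.
Let $\Ess(N)$ be the set of $x\in N$ such that $I(N_0,N)\ne0$
for every open neighborhood $N_0\subset N$ of $x$.
A point is {\it essential} if it lies in $\Ess(N)$ for some open set $N$.
\end{Definition}

The set $\Ess(N)$ is closed in $N$, and $\Ess(N)\cap N'\subset\Ess(N')$ for open
$N'\subset N$. By (D2), the essential points of a compactum are dense.
The K\"unneth formula gives
$$I(U_0\times V_0,U\times V)=I(U_0,U)\otimes I(V_0,V),$$
hence $\Ess(U\times V)=\Ess(U)\times\Ess(V)$.

\begin{Lemma}\label{lem1}
Let $N$ be open in a compactum $Y$, and suppose that an isotopy path in $N$
joins $x_0$ to $x_1$. Then for every open neighborhood $N_0\subset N$ of $x_0$
there is an open neighborhood $N_1\subset N$ of $x_1$ with $I(N_1,N)\subset I(N_0,N)$.
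In particular, $x_0\in\Ess(N)$ if and only if $x_1\in\Ess(N)$.
\end{Lemma}

\begin{proof}
Let the path be $h_s(x_0)$. We shrink $N_0$ so that $h_s(N_0)\subset N$ for all $s$.
The open embeddings $h_s:N_0\to N$ induce homotopic collapse maps $N^+\to N_0^+$
of the one-point compactifications.
Hence $I(h_1(N_0),N)=I(N_0,N)$.
The last assertion follows because the reversed path is an isotopy path too.
\end{proof}

Now let $G\subset\Homeo(Y)$ be the group generated by all the homeomorphisms occurring in
countably many given isotopies of a compactum $Y$.
A {\it $G$-path} is a path $a_s(y)$, where $(a_s)$ is any isotopy with values in $G$.
Subpaths, reversals and concatenations of $G$-paths are $G$-paths,
and so are their images under homeomorphisms normalizing $G$.
We write $L(y,N)$ for the set of points joined to $y$ by a $G$-path in $N$.

\begin{Lemma}\label{lem2}
Let $y\in Y$, let $N$ be a sufficiently small open neighborhood of $y$,
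and let $P$ be the closure of $L(y,N)$ in $N$.
Then for every $x\in L(y,N)$ and every neighborhood $N'$ of $x$,
the set $L(x,N')$ contains a neighborhood of $x$ in $P$.
\end{Lemma}

\begin{proof}
We first show that $P\subset Gy$ if $N$ is small.
Let $d$ be the maximum of $\dim_\F C$ over the compact sets $C\subset Gy$.
We choose such a set $C$ and an open set $M\subset Y$ with $H^d_c(C\cap M)\ne0$.
For open $M_0\subset M$, let $J(M_0)$ be the image of
$H^d_c(C\cap M_0)$ in $H^d_c(C\cap M)$.
Let $Q$ be the set of $x\in M$ such that $J(M_0)\neq0$ for all open $M_0\ni x$.
Then $Q$ is closed in $M$, contained in $C$, and non-empty by (D2).
After translating $C$ and $M$ by an element of $G$, we have $y\in Q$.

Let $a_s(y)$ be a $G$-path in $M$, and let $M_0\ni y$ be so small that
$a_s(M_0)\subset M$ for all $s$.
The set $C'=\bigcup_s a_s^{-1}(C)$ is a compact subset of $Gy$, so $\dim_\F C'\le d$.
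Consider the homotopy $(C\cap M)^+\to(C'\cap M_0)^+$ which sends $x$ to
$a_s^{-1}(x)$ if this point is in $M_0$, and to infinity otherwise.
At time $s$ it induces the composition
$$H_c^d(C'\cap M_0)\to H_c^d(a_s^{-1}(C)\cap M_0)
\cong H_c^d(C\cap a_s(M_0))\to H_c^d(C\cap M).$$
The first arrow is onto by (D1). Hence $J(a_s(M_0))$ is independent of $s$,
and $a_1(y)\in Q$.
Thus $L(y,M)\subset Q$, and $P\subset Q\subset Gy$ whenever $N\subset M$.

The group $G$ is covered by the images of countably many continuous maps
$c:[0,1]^k\to G$, namely the finite products of the given isotopies and their inverses.
By Baire's theorem, one of the compact sets $\{c(u)y\,|\,u\in[0,1]^k\}$ contains a
non-empty open subset of $P$, hence a neighborhood in $P$ of some $x_0\in L(y,N)$.
If $c(u)y$ is close to $x_0$, then by compactness $u$ is close to some $u_0$ with
$c(u_0)y=x_0$, and the segment from $u_0$ to $u$ gives a $G$-path of small diameter
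from $x_0$ to $c(u)y$. This proves the assertion for $x_0$.

Any other $x\in L(y,N)$ is joined to $x_0$ by a $G$-path $a_s(x)$ in $N$.
The paths $a_s(x')$ stay in $N$ for all $x'$ near $x$.
Hence, near $x$, the homeomorphism $a_1$ maps $L(y,N)$ into itself and $P$ into itself.
Applying $a_1^{-1}$ to small $G$-paths at $x_0$, we obtain the assertion for $x$.
\end{proof}

\section{Isotopies of north-south compacta}

In this section we prove Theorem~\ref{Thm1}.

Let $Z$ be a north-south compactum, let $T$ be a compactum and let $Y=Z*T$.
Then $Y\setminus T=Z\times E$, where $E$ is the open cone over $T$
(a point if $T$ is empty).
Throughout the section we suppose that an isotopy $(h_s)$ of $Y$ has a path in
$Z\times E$ whose $Z$-coordinate is not constant.
We have to show that $Z$ is a homology sphere,
and that it is a homogeneous ANR if $T$ is empty.

We choose a countable group $\Gamma\subset\Homeo(Z)$ whose north-south elements have a
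dense set of pairs of poles. Then $Z$ has no isolated point and every $\Gamma$-orbit
is dense. We let $\Gamma$ act on $Y$, trivially on $T$.
Let $G$ be the group generated by the isotopies $(\gamma h_s\gamma^{-1})$,
$\gamma\in\Gamma$. It is normalized by $\Gamma$.

\begin{Proposition}\label{prop1}
There exist an open set $V\subset E$ and a point $t\in\Ess(V)$ with the following
property. For every $z\in Z$ and every neighborhood $U$ of $z$,
there is a neighborhood $U'$ of $z$ such that
$U'\times\{t\}\subset L((z,t),U\times V)$.
\end{Proposition}

\begin{proof}
{\it Step 1: the choice of $V$.}
Let $V\subset E$ be open. We claim that a $G$-path in $Z\times V$ which starts in
$Z\times\Ess(V)$ stays in this set.
Since the set is closed in $Z\times V$, we may perturb the starting point
and assume that its $Z$-coordinate is essential.
Then all points of the path are essential, hence so are their $Z$-coordinates.
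The set of times at which the $E$-coordinate lies in $\Ess(V)$ is closed.
At such a time the path is in $\Ess(U\times V)$ for some $U$,
so this set of times is also open by Lemma~\ref{lem1}. The claim follows.

By a small perturbation, we may assume that the given path of $(h_s)$ starts at an
essential point. We take a time at which its $Z$-coordinate is not locally constant,
and we choose $V$ so that its $E$-coordinate at that time lies in $E'=\Ess(V)$.

Let $A$ be the set of $t\in E'$ such that, for every neighborhood $V'$ of $t$,
some $G$-path in $Z\times(V'\cap E')$ has non-constant $Z$-coordinate.
If the $Z$-coordinate of a $G$-path in $Z\times E'$ is not locally constant at some time,
then its $E$-coordinate at that time is in $A$.
Thus $A$ is non-empty. It is closed in $V$, hence a Baire space.

\smallskip
{\it Step 2: the choice of $t$.}
We fix a north-south element $g\in\Gamma$ with repelling pole $p$ and attracting pole $q$.
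Let $E(t,\varepsilon)$ denote an open ball for some metric on $E$, and put
\begin{align*}
L_q(t,\varepsilon)&=L\bigl((q,t),(Z\setminus\{p\})\times E(t,\varepsilon)\bigr),\\
L_p(t,\varepsilon)&=L\bigl((p,t),(Z\setminus\{q\})\times E(t,\varepsilon)\bigr).
\end{align*}
For a non-empty open set $B\subset Z\setminus\{p,q\}$, let $\Omega(B,\varepsilon)$ be the
set of $t\in A$ such that $L_q(t,\varepsilon)\cup L_p(t,\varepsilon)$ meets $B\times E$.
This set is open in $A$. We show that it is dense.

Let $V'\subset V$ be an open set of diameter less than $\varepsilon$ which meets $A$.
There is a $G$-path $a_s(z_0,t_0)$ in $Z\times(V'\cap E')$ whose endpoints have different
$Z$-coordinates. Hence there are a neighborhood $U_0$ of $z_0$ and a compact set
$K\subset Z\setminus U_0$ such that, for $z\in U_0$, the path $a_s(z,t_0)$ lies in
$Z\times V'$ and ends in $K\times V'$.
Let $\gamma\in\Gamma$ be a high power of a north-south element with repelling pole in the
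interior of $U_0$ and attracting pole in $B$.
Then $\gamma^{-1}q\in U_0$ and $\gamma K\subset B$.
So $\gamma a_s(\gamma^{-1}q,t_0)$ is a $G$-path in $Z\times V'$
from $(q,t_0)$ to $B\times V'$, and it lies in $Z\times E'$ by Step~1.
At the last time at which its $Z$-coordinate is $p$ or $q$,
its $E$-coordinate is in $A$. The remaining part of the path shows that this
coordinate is in $\Omega(B,\varepsilon)\cap V'$.

By Baire's theorem, applied with a countable base and rational $\varepsilon$,
some $t\in A$ lies in all the sets $\Omega(B,\varepsilon)$. We fix this $t$. Let
$$Q_q=\{z\in Z\,|\,(z,t)\in\overline{L_q(t,\varepsilon)}
\text{ for all }\varepsilon>0\},$$
and define $Q_p$ in the same way. These sets are closed and $g$-invariant.
Letting $B$ shrink to a point and $\varepsilon\to0$,
we see that they cover $Z\setminus\{p,q\}$.
Hence one of them has non-empty interior.
Replacing $g$ by $g^{-1}$ if necessary, we assume that $Q_q$ does.
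Then interior points of $Q_q$ accumulate at $q$.

\smallskip
{\it Step 3: localization.}
The point $q$ has arbitrarily small open neighborhoods $U$ with $gU\subset U$,
namely $\bigcap_{m\ge0}g^{-m}U_0$ for small open $U_0\ni q$.
We choose such a set $U$ and a ball $V_1=E(t,\varepsilon)$ so that
Lemma~\ref{lem2} applies to $y=(q,t)$ and $N=U\times V_1$.
Let $P$ be as in that lemma.
There is an open neighborhood $W\times V_2\subset N$ of $y$ with $gW\subset W$ and
$$P\cap(W\times V_2)\subset L(y,gU\times V_1).$$

Let $x\in L_q(t,\varepsilon)\cap(W\times V_2)$.
Then $x\in L(y,g^{-m}U\times V_1)$ for some $m\ge0$.
Hence $g^mx$ lies in $P\cap(W\times V_2)$, and so in $L(y,gU\times V_1)$.
This means that $x\in L(y,g^{1-m}U\times V_1)$. By induction, $x\in L(y,N)$.
Taking closures, we obtain
$$(Q_q\cap W)\times\{t\}\subset P.$$
By Lemma~\ref{lem2} at $y$, there is a non-empty open set $B\subset Z$ near $q$
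with $B\times\{t\}\subset L(y,N)$.
By Lemma~\ref{lem2} at the points of $B\times\{t\}$, the required property holds for all
$z\in B$. The property is $\Gamma$-invariant and $\Gamma B=Z$, so it holds for all $z\in Z$.
\end{proof}

Projecting paths to $Z$, we see that $Z$ is locally path-connected.
Let $U\subset Z$ be open and connected.
By Proposition~\ref{prop1}, any two points of $U\times\{t\}$ are joined by a $G$-path
in $U\times V$. This has two consequences.
\begin{enumerate}
\item[(A)] For $z,z'\in U$, there are a compact neighborhood $K$ of $z$ and a homotopy
$f_s:K\to U$ such that $f_0$ is the inclusion and $f_1(z)=z'$.
\item[(B)] For $z\in U$ and a non-empty open set $U_0\subset U$, there is an open
neighborhood $U_1\subset U$ of $z$ such that every class in $H_*(U)$
which vanishes on $U_0$ vanishes on $U_1$.
\end{enumerate}
For (A), let $a_s(z,t)$ be a $G$-path to $(z',t)$ and let $f_s(x)$ be the
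$Z$-coordinate of $a_s(x,t)$.
For (B), Lemma~\ref{lem1} gives a neighborhood $U_1\times V_1$ of $(z,t)$ with
$$I(U_1,U)\otimes I(V_1,V)\subset I(U_0,U)\otimes H^*_c(V).$$
Here $I(V_1,V)\ne0$ because $t\in\Ess(V)$.
Hence $I(U_1,U)\subset I(U_0,U)$, which is dual to (B).

We also note that the complement of the repelling pole of a north-south homeomorphism is
connected. Indeed its components are open and are permuted by the homeomorphism,
the component of the attracting pole is invariant, and every forward orbit enters it.
In particular, $Z$ is connected.

\begin{Proposition}\label{prop2}
There is a point $r\in Z$ such that every compact set in $Z\setminus\{r\}$
is contained in another one, with the inclusion inducing zero in reduced homology.
If $T$ is empty, then $Z$ is a homogeneous ANR.
\end{Proposition}

\begin{proof}
Let $g$ be north-south with repelling pole $p$ and attracting pole $q$,
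and let $q'\notin\{p,q\}$ be a pole of another north-south homeomorphism.
Since $Z\setminus\{q'\}$ is connected, it contains a path $\beta$ from $q$ to $p$.
By (A), there are a compact neighborhood $K$ of $q$ and a homotopy
$f_s:K\to Z\setminus\{p\}$ of the inclusion with $f_1(q)=q'$.
For large $n$ we have $g^nK\subset K$, and we put
$$f^n_s=g^{-n}f_sg^n:K\to Z\setminus\{p\},\qquad D_n=f^n_1(K).$$
The sets $f_1(g^nK)$ converge to $q'$.
Hence $D_n$ converges to $p$, and $D_n$ misses the path $g^{-n}\beta$ for large $n$.

Let $K_1$ be a compact neighborhood of $K$ with $p\notin K_1$, and
let $r_n$ be the last point of $g^{-n}\beta$ in $K_1$.
The points $r_n$ accumulate at a point of the frontier of $K_1$.
Let $R$ be a connected open neighborhood of that point whose closure misses $K\cup\{p\}$.
We choose a north-south homeomorphism $\delta$ with repelling pole $r\in R$
and attracting pole $a$ in the interior of $K$.
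By (A), some neighborhood of $p$ can be deformed into $\delta K$ within $Z\setminus\{r\}$.
Now we fix a large $n$ with $r_n\in R$. Then
\begin{enumerate}
\item[(i)] $D_n$ can be deformed into $\delta K$ within $Z\setminus\{r\}$, and
\item[(ii)] $r$ and $p$ lie in the same component $U$ of $Z\setminus(K\cup D_n)$.
\end{enumerate}
For (ii), we use $R$ and the part of $g^{-n}\beta$ after $r_n$.

The homotopy $f^n_s$ avoids $p$, and we want to avoid $r$ instead.
Let $C$ be its image.
Let $U_1$ be the neighborhood of $r$ given by (B) for $U_0=U\setminus C\ni p$.
For $c\in\tilde H_k(K)$, we can write $(f^n_1)_*c-c=\partial\tau$
with $\tau\in H_{k+1}(C,K\cup D_n)$.
The image of $\tau$ in
$H_{k+1}(Z,K\cup D_n)=H_{k+1}(Z\setminus(K\cup D_n))$
vanishes on $U_0$, hence on $U_1$.
So it comes from $H_{k+1}(Z\setminus U_1,K\cup D_n)$,
and $c=(f^n_1)_*c$ in $\tilde H_k(Z\setminus U_1)$.
With (i), we obtain a compact set $M\subset Z\setminus\{r\}$ containing $K\cup\delta K$
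such that the image of $\tilde H_*(K)$ in $\tilde H_*(M)$
is contained in that of $\tilde H_*(\delta K)$.

The set $M_\infty=\{a\}\cup\bigcup_{m\ge0}\delta^mM$ is compact and misses $r$.
By induction, the image of $\tilde H_*(K)$ in $\tilde H_*(M_\infty)$ is contained in that of
$\tilde H_*(\delta^mK)$ for every $m\ge0$.
Since $\delta^mK$ converges to $a$, each reduced cohomology class of $M_\infty$
vanishes on $\delta^mK$ for large $m$.
Thus $\tilde H_*(K)\to\tilde H_*(M_\infty)$ is zero.
Every compact subset of $Z\setminus\{r\}$ lies in some $\delta^{-m}K$,
so the first assertion follows.

Suppose that $T$ is empty. Then $G$ is transitive on $Z$.
By (ii), there is a $G$-path $b_s(r)$ in $U$ from $r$ to $p$.
Let $\varphi:Z\to[0,1]$ be a continuous function which is $1$ on this path
and $0$ on $K\cup D_n$, and put $\kappa(x)=b_{\varphi(x)}^{-1}(x)$.
If $\kappa(x)=r$, then $x$ is on the path, so $\varphi(x)=1$ and $x=p$.
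Hence $\kappa f^n_s$ deforms $K$ onto $D_n$ within $Z\setminus\{r\}$.
By (i), we obtain a deformation of $K$ into $\delta K$ within a compact subset of
$Z\setminus\{r\}$.
The images of its conjugates by $\delta^m$ converge to $a$.
So the concatenation of these conjugates for $m=0,1,2,\dots$
contracts $K$ to $a$ within a compact subset of $Z\setminus\{r\}$.
Applying $\delta^m$ to this contraction, we see that $Z$ is locally contractible at $a$,
hence everywhere. A locally contractible (finite-dimensional) compactum is an ANR.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
It remains to show that $Z$ is a homology sphere. Let $\mathbf{H}=\tilde H_*(Z)$.
By Proposition~\ref{prop2} and the exact sequences of the pairs $(Z,Z\setminus U)$,
the natural map $\mathbf{H}\to\mathcal{H}_z$ is an isomorphism for $z=r$,
hence for all $z$ in the dense set $\Gamma r$.

We show that it is an isomorphism for every $z\in Z$.
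By (B), a class on a connected open set which has zero germ at one point
has zero germ at all points.
So a class in $\mathbf{H}$ with zero germ at $z$ has zero germ at $r$, and is zero.
Next, any element of $\mathcal{H}_z$ is the germ of a class $\tau\in H_*(U)$ with $U$
connected. Some $c\in\mathbf{H}$ has the same germ as $\tau$ at a point of
$U\cap\Gamma r$, and then also at $z$.

Let $\omega$ be the dualizing complex of $Z$ over $\F$, so that
$H^{-k}(U;\omega)=H_k(U)$ for open $U$ (\cite[Section~3.1]{KS}).
A class in $H_k(Z)$ is a morphism $\F_Z[k]\to\omega$ in the derived category of sheaves.
Hence a homogeneous basis of $\mathbf{H}$ gives a morphism
$\mathbf{H}\otimes\F_Z\to\omega$, and we have just shown that it is a quasi-isomorphism.
Since $Z$ is compact, its cohomology commutes with direct sums, and we obtain
$$\mathbf{H}\otimes H^*(Z)\cong H_*(Z).$$
This isomorphism maps $\mathbf{H}\otimes1$ onto $\mathbf{H}\subset H_*(Z)$.
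Passing to quotients, we have $\mathbf{H}\otimes\tilde H^*(Z)\cong\F$.
Therefore $\mathbf{H}$ is one-dimensional, and $\mathcal{H}_z\cong\mathbf{H}$ for all $z$.
The field $\F$ was arbitrary, so $Z$ is a homology sphere.
\end{proof}

\begin{Remark}
We do not know whether $Z$ in Theorem~\ref{Thm1}~(2) must be a manifold.
This would follow from the Bing--Borsuk conjecture on homogeneous ANRs.
\end{Remark}

\section{Splitting theorems for CAT(0) spaces whose boundaries are joins}

In this section we prove Theorems~\ref{Thm2} and \ref{Thm3}.

We first fix some notation.
A {\it compact building} is a thick spherical building in which the set $V_i$ of vertices
of each type $i$ has a compact topology and the chambers form a closed subset of
$\prod_iV_i$. Its {\it realization} is topologized as a subspace of the join of the
spaces $V_i$. We regard a north-south compactum as a complex with only vertices,
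all of one type.

Let $\Delta$ be a join of finitely many north-south compacta and realizations of
irreducible compact buildings of rank at least $2$, which we call the {\it factors}.
Then $\Delta$ is a simplicial complex with vertex set $\bigsqcup_{i\in I}V_i$,
topologized in the same way.
The {\it carrier} $\sigma_x$ of a point $x$ is the smallest simplex containing it.
An irreducible building is a flag complex and is not a simplicial join.
Hence the vertex sets of the factors are the components of the graph in which
two distinct vertices are joined when they are {\it not} adjacent in $\Delta$.
The connected group $\R_{>0}^I$ acts on $\Delta$ by rescaling and normalizing the
barycentric coordinates, and its orbits are the open simplices.

\begin{Lemma}\label{lem3}
Suppose that every isotopy of $\Delta$ preserves each open simplex.
If $\Delta$ is the topological join of non-empty subspaces $A$ and $B$,
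then $A$ is the join of some of the factors and $B$ is the join of the others.
\end{Lemma}

\begin{proof}
The interior of the join line from $a\in A$ to $b\in B$ consists of points
connected by isotopy paths. Hence it lies in one open simplex,
whose closure contains $\sigma_a$ and $\sigma_b$.
In particular each vertex is in $A\cup B$, and each vertex in $A$ is adjacent to each
vertex in $B$. So the vertices of a factor lie all in $A$ or all in $B$.
This gives a decomposition $\Delta=\Delta_A*\Delta_B$.

Suppose that $\sigma_a$ has a vertex $v\in B$ for some $a\in A$.
Another vertex $v'$ of the same type is also in $B$,
so $v$ and $v'$ lie in one simplex, which is impossible.
Thus $A\subset\Delta_A$, and similarly $B\subset\Delta_B$.
The carrier of a point outside $A$ contains $\sigma_b$ for some $b\in B$,
so such a point is not in $\Delta_A$. Hence $A=\Delta_A$, and similarly $B=\Delta_B$.
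\end{proof}

We use rank rigidity in the following form.

\begin{Theorem}[{\cite[Theorem~1]{CLS2}, with \cite[Propositions~2.13 and 3.5]{CM}}]
\label{thmRR}
Suppose that an infinite group $\Gamma$ acts geometrically on a CAT(0) space $X$
and contains no rank one isometry. Then either
\begin{enumerate}
\item[(1)] some closed convex $\Gamma$-invariant subspace of $X$
is a product of two unbounded spaces, or
\item[(2)] $\partial X$ is the realization of an irreducible compact building
of rank at least $2$.
\end{enumerate}
\end{Theorem}

In case (2), either the vertex set is totally disconnected or $\partial X$ is a homology
sphere. In rank at least $3$, this holds because the building is the boundary of a
Bruhat--Tits building or of a symmetric space (\cite{GKMW}, cf.\ \cite[Section~7]{CLS2}).
In rank $2$, a compact polygon is totally disconnected or connected, and the realization of
a connected finite-dimensional one is a generalized manifold with the homology of a sphere
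(\cite[Chapters~2 and 3]{Kr}).
If $X$ has the geodesic extension property, these facts are not needed,
since $X$ is itself a symmetric space or a Euclidean building in case (2), by \cite{CLS1}.

\begin{proof}[Proof of Theorem~\ref{Thm2}]
If $\Gamma$ contains a rank one isometry, then $\partial X\neq S^0$ is a north-south
compactum by Theorem~\ref{thmNS}.
By Theorem~\ref{Thm1}, it has no non-trivial isotopy. In particular, it is not a join.

If a closed convex $\Gamma$-invariant subspace is a product $X_1\times X_2$ of unbounded
spaces, then it is quasi-dense by cocompactness.
So $\partial X=\partial X_1*\partial X_2$ is a join and has non-trivial isotopies.

In the remaining case, $\partial X=\Delta$ is an irreducible compact building of rank
$n\ge2$ with totally disconnected vertex set.
The action of $\R^I_{>0}$ gives non-trivial isotopies,
and we only have to show that $\Delta$ is not a join.
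The space $\Delta$ is a countable union of compact sets, each of which is the product of a
totally disconnected set and a cell of dimension at most $n-1$.
Hence $\dim\Delta\le n-1$.

Let $\Sigma\cong S^{n-1}$ be an apartment and let $(h_s)$ be an isotopy.
Suppose that $\Sigma\not\subset h_1(\Sigma)$.
Collapsing the complement of a small open disc in $\Sigma\setminus h_1(\Sigma)$, we obtain a
map $\rho:\Sigma\cup h_1(\Sigma)\to S^{n-1}$ which has degree $\pm1$ on $\Sigma$ and is
constant on $h_1(\Sigma)$.
It extends over $\Delta$ by \cite[Theorem~VI.4]{HW}.
Then $\rho h_s|_\Sigma$ is a null-homotopy of $\rho|_\Sigma$, a contradiction.
The same applies to the inverse isotopy, so $h_1(\Sigma)=\Sigma$.
In a thick building each simplex is an intersection of apartments.
Hence isotopies preserve all simplices, and $\Delta$ is not a join by Lemma~\ref{lem3}.
\end{proof}

Now let $X$ be as in Theorem~\ref{Thm3}. We write $\partial X=Y=S*\Delta$,
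where $S=\partial X_0\cong S^{m-1}$ with $m\ge0$, and
$\Delta=\partial X_1*\dots*\partial X_k$.
The factors of $\Delta$ are north-south compacta which are not homology spheres,
and compact buildings with totally disconnected vertex sets.
In the latter, the chambers containing a given panel form a Cantor set,
the boundary of the panel tree.
Thus, for each $i\in I$, every chamber of $\Delta$ is a limit of chambers
which differ from it exactly in the vertex of type $i$.

We identify $Y\setminus S$ with $\R^m\times\Delta$.
The carrier of a point of $Y\setminus S$ is that of its $\Delta$-coordinate,
and the points of $S$ have empty carrier.
We call the sets $\R^m\times\sigma^\circ$, for the open simplices $\sigma^\circ$,
the {\it strata}.

\begin{Proposition}\label{prop3}
The carrier is constant along every isotopy path of $Y$.
Hence the orbits of the group of homeomorphisms isotopic to the identity are
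the strata and at most two subsets of $S$.
\end{Proposition}

\begin{proof}
Translations of $\R^m$ extend by the identity on $S$.
So $\R^m\times\R^I_{>0}$ acts on $Y$, and every path in a stratum is an isotopy path.
Isotopies of $S$ also extend to $Y$. Thus it is enough to prove the first assertion,
and we may assume that $\Delta\ne\emptyset$.

Let $Y_i$ be the open set of points whose carrier has a vertex of type $i$,
and let $v_i:Y_i\to V_i$ be this vertex.
The continuous map $v_i$ is constant along isotopy paths in $Y_i$.
For a building this holds because $V_i$ is totally disconnected,
and for the other factors it is Theorem~\ref{Thm1}~(1).

Let $(h_s)$ be an isotopy and let $x\in Y$.
It suffices to show that $h_s(x)$ has the same carrier as $x$ for small $s$,
since we can restart and reverse an isotopy at any time.
Let $J\subset I$ be the set of types occurring in $\sigma_x$, and let
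$\mathrm{St}$ be the set of points whose carrier contains $\sigma_x$.
There is an open neighborhood $N$ of $x$ such that, for all small $s$,
$$h_s(N)\subset Y_j\quad\text{and}\quad v_jh_s=v_j\text{ on }N\qquad(j\in J).$$
We fix such an $s$. Then $h_s(\mathrm{St}\cap N)=\mathrm{St}\cap h_s(N)$.

Suppose that $y=h_s(x)\in Y_i$ for some $i\notin J$.
The map $v_ih_s$ is defined near $x$ and is constant along isotopy paths there.
Each $x'\in\mathrm{St}\setminus S$ close to $x$ is joined to $x$ by a small path
which, except for its endpoint $x$, lies in the stratum of $x'$.
Indeed, if $x\notin S$ we use the segment in $\R^m\times\sigma_{x'}$,
and if $x\in S$ we keep the $\Delta$-coordinate fixed.
Hence $v_ih_s(x')=v_i(y)$.
As $\mathrm{St}\setminus S$ is dense in $\mathrm{St}$,
the map $v_i$ is constant on a neighborhood of $y$ in $\mathrm{St}$.

On the other hand, take a chamber containing $\sigma_y$, and approximate it by chambers
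which differ from it exactly in the vertex of type $i$.
Keeping the $\R^m$-coordinate and the barycentric coordinates of $y$,
we obtain points of $\mathrm{St}$ which converge to $y$ and on which $v_i\ne v_i(y)$.
This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm3}]
We write $\partial X'=S'*\Delta'$ in the same way.
The homeomorphism $\Phi$ maps the orbits in Proposition~\ref{prop3} to orbits.
The closure of the stratum of a simplex $\sigma$ is $S*\sigma$,
and each factor has infinitely many vertices.
So $S$ is the set of points which lie in the closures of all but finitely many orbits.
Hence $\Phi(S)=S'$.

Therefore $\Phi$ induces a bijection of the strata preserving their closure relations,
that is, a simplicial isomorphism $\phi:\Delta\to\Delta'$
with $\Phi(S*\sigma)=S'*\phi(\sigma)$ for all $\sigma$.
For a vertex $v$, the vertex $\phi(v)$ is the $\Delta'$-coordinate of $\Phi(v)$.
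Thus $\phi$ is continuous on the vertex set, hence it is a homeomorphism.
Since the factors are determined by non-adjacency of vertices,
$\phi$ maps the factors of $\Delta$ bijectively to those of $\Delta'$.
This proves (1) and (2).
The last assertion follows from Proposition~\ref{prop3} and Lemma~\ref{lem3}.
\end{proof}

\section{On direct factors of rigid CAT(0) groups}

Finally we apply Theorem~\ref{Thm3} to the rigidity of products.

\begin{proof}[Proof of Theorem~\ref{Thm4}]
The group $\Z^n$ is rigid by the Flat Torus Theorem.
So if every $\Gamma_i$ is rigid, then the product is rigid by \cite{Ho}.

Conversely, suppose that the product is rigid. By symmetry, we only consider $\Gamma_1$.
Let $X_i$ be the given space for $\Gamma_i$,
and let $\Gamma_1$ act geometrically on another CAT(0) space $X_1'$.
An axis has rank one if and only if it is Morse (\cite{ChS}),
and the Morse property is invariant under quasi-isometries.
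Hence $\Gamma_1$ contains a rank one isometry of $X_1'$.
The boundaries $\partial X_1$ and $\partial X_1'$ have the same shape (\cite{Be}, \cite{O}),
hence the same \v Cech cohomology.
Thus $X_1',X_1,\dots,X_k$ are basic.

The product group acts geometrically on both
$$\R^n\times X_1\times X_2\times\dots\times X_k\quad\text{and}\quad
\R^n\times X'_1\times X_2\times\dots\times X_k,$$
so these spaces have homeomorphic boundaries.
By Theorem~\ref{Thm3}, the lists
$(\partial X_1,\partial X_2,\dots,\partial X_k)$ and
$(\partial X'_1,\partial X_2,\dots,\partial X_k)$
contain each homeomorphism type the same number of times.
Therefore $\partial X_1$ and $\partial X_1'$ are homeomorphic, and $\Gamma_1$ is rigid.
\end{proof}

\begin{Remark}
The proof shows that distinct boundaries of $\Gamma_1$ remain distinct in the product.
For example, the Croke--Kleiner group has uncountably many boundaries \cite{W}.
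Hence so does its product with any group acting geometrically on a space $X$
as in Theorem~\ref{Thm3}.
\end{Remark}

\end{document}
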